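\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{ex*}{Example}
\newtheorem{cons}{Construction}
\newtheorem{rem}{Remark}
\theoremstyle{remark}
\newtheorem*{not*}{Notation}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ex}{ex}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title{Upper bound theorems and an asymptotic $g$-theorem\\ for simple polytopes without large missing faces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple polytope is $r$-flag if a collection of its facets has a common point whenever every $r$ of them do. These classes interpolate between flag polytopes and all simple polytopes. We prove an asymptotic $g$-theorem for them. As the number of facets grows, the normalized $h$-vectors of $r$-flag $n$-polytopes accumulate exactly on the set of clique densities of $r$-flag complexes with no face of size $[n/2]+1$, and every large integer vector inside this region is an $h$-vector. So the asymptotically unimprovable upper bounds for $f$-, $g$-, $h$- and $\gamma$-vectors are hypergraph Tur\'an densities. In particular, Tur\'an's tetrahedron conjecture is equivalent to an upper bound theorem for $3$-flag $6$-polytopes, and also to an upper bound for Betti numbers of Hamiltonian toric manifolds. In each fixed dimension, Delzant polytopes satisfy a strictly stronger bound if and only if $r\geq3$. All our polytopes are obtained by shaving faces.
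\end{abstract}

\section{Introduction}

The face numbers of simple polytopes are bounded from above by McMullen's theorem \cite{Mc} and characterized by the $g$-theorem \cite{BL,St}. If $P$ is a Delzant polytope, then its $h$-numbers are the even Betti numbers of the corresponding Hamiltonian toric manifold (see \cite{BP}). This led Buchstaber and Volodin \cite{BV} to ask for such bounds within smaller classes of polytopes. They found them for graph-associahedra, all of which are flag.

Nevo \cite{N} placed flag polytopes in a hierarchy. A \emph{missing face} of $P$ is a minimal collection of facets with empty intersection, and we call $P$ \emph{$r$-flag} if all its missing faces have at most $r$ elements. Flag polytopes are the case $r=2$, and every simple $n$-polytope is $(n+1)$-flag. For a toric manifold, $r$ bounds the degrees of the defining relations among the two-dimensional generators of the cohomology ring.

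For lower bounds there is a conjecture covering the whole hierarchy \cite{N}, with partial results in \cite{NZ2}. Its case $r=2$ is Gal's conjecture \cite{G}, recently proved by Choi \cite{C}. For upper bounds, products of polygons are expected to be extremal among flag polytopes \cite{NP,LN}. This was proved by Zheng \cite{Zh} for $n=4$, and by Adamaszek and Hladk\'y \cite{AH} for even $n$ and sufficiently many facets. We know of no sharp upper bound, even a conjectural one, in the range $3\leq r\leq n/2$. The closest work is that of Novik and Zheng \cite{NZ1}, who point out that lower bounds for the numbers of missing faces are related to open problems of extremal combinatorics.

The aim of this paper is to describe the face numbers of $r$-flag polytopes with many facets, for all $r$ and $n$.

For a simplicial complex with $s$ vertices and $c_j$ faces of size $j$ put $d_j=j!\,c_j/s^j$. Let $\D(r,k)$ be the closure of the set of vectors $(d_2,\ldots,d_k)$ of all complexes whose faces have at most $k$ elements and whose minimal non-faces have at most $r$ elements. No geometric or topological condition is imposed on these complexes. Our main result is the following.

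\begin{thm*}
Let $r\geq2$, $n\geq4$ and $k=[n/2]$. For an $h$-vector with $h_1=m-n$ put $\bar h=(j!\,h_j/m^j)_{j=2}^k$.
\begin{enumerate}
\item[1)] For every $r$-flag simple $n$-polytope with $m$ facets, the distance from $\bar h$ to $\D(r,k)$ is $O(m^{-1/(2k+1)})$.
\item[2)] Let $U$ be a compact subset of the interior of $\D(r,k)$, and let $m$ be sufficiently large. Then every symmetric integer vector $(1,m-n,h_2,\ldots,h_n)$ with $\bar h\in U$ is the $h$-vector of an $r$-flag simple $n$-polytope.
\end{enumerate}
\end{thm*}

The set $\D(r,k)$ is the closure of its interior. For $r\leq k$ the maximum of $d_r$ on it is the Tur\'an density of the complete $r$-uniform hypergraph on $k+1$ vertices. Thus every such Tur\'an density is the constant in an upper bound theorem for polytopes. In the first case beyond graphs, Tur\'an's conjecture of 1941 (see \cite{K}) holds if and only if $3$-flag $6$-polytopes with $m$ facets have at most $(\frac5{54}+o(1))m^3$ vertices (Theorem \ref{tetra}). We construct polytopes that attain this number. It exceeds the number of vertices of any product, in contrast with the flag case.

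The same region describes Betti numbers of Hamiltonian toric manifolds when the dimension may be chosen large (Theorem \ref{toric}). In a fixed dimension, Delzant polytopes reach the general bound only for $r=2$ (Theorem \ref{strict}).

These results are asymptotic. They do not settle the exact conjectures of \cite{N,NP,LN}, and they do not compute the Tur\'an densities, which are unknown for $3\leq r\leq k$.

Part 1) extends the starting point of \cite{AH}: by the Dehn--Sommerville equations there are few faces of size $k+1$, so a supersaturation argument applies. For part 2) we use two constructions. The first turns an arbitrary complex into a polytope with almost the same densities, without creating large missing faces. The second changes one entry of the $\gamma$-vector by a prescribed amount and leaves the higher entries fixed. Both rely on shaving faces of codimension 2, the method of \cite{V,BV} (see also \cite{A}).

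\section{Face polynomials}

Let $P$ be a simple $n$-polytope with $m$ facets. Its \emph{nerve} $K_P$ is the simplicial complex on the set of facets whose faces are the collections with nonempty intersection. We write $c_j(K)$ for the number of $j$-element faces of a complex $K$, so that $c_j=c_j(K_P)=f_{n-j}(P)$. The $h$- and $\gamma$-vectors are given by
\begin{equation*}
\sum_{j=0}^n c_jt^j(1-t)^{n-j}=\sum_{j=0}^n h_jt^j=\sum_{j=0}^{[n/2]}\gamma_jt^j(1+t)^{n-2j},
\end{equation*}
where the last expansion exists by the Dehn--Sommerville equations $h_j=h_{n-j}$ (see \cite{Zi}). We put $g_j=h_j-h_{j-1}$, $h_j=0$ for $j>n$, and $\gamma(P)=\gamma(K_P)=\sum\gamma_j\tau^j$. The passage between any two of $(c_j)$, $(h_j)$, $(g_j)$, $(\gamma_j)$, $0\leq j\leq n/2$, is given by an integer unitriangular matrix.

\begin{not*}
Unless we say otherwise, the constants in $O(\cdot)$ depend only on $n$.
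\end{not*}

\begin{lem}\label{lead}
Let $P$ be a simple $n$-polytope with $m$ facets, and let $k=[n/2]$. Then
\begin{enumerate}
\item[1)] $h_j=c_j+O(m^{j-1})$ for $j\geq1$, and the same holds for $g_j$ and $\gamma_j$ if $1\leq j\leq k$;
\item[2)] $c_j=a_jc_k+O(m^{k-1})$ for $j\geq k$, where $a_j=\binom{k}{j-k}+2(n-2k)\binom{k}{j-k-1}$.
\end{enumerate}
In particular, $P$ has $O(m^k)$ faces.
\end{lem}
\begin{proof}
Part 1) follows from unitriangularity and $c_i\leq m^i$. The substitution $t=x/(1+x)$ gives
\begin{equation*}
\sum_j c_jx^j=\sum_{j=0}^k\gamma_j(x+x^2)^j(1+2x)^{n-2j}.
\end{equation*}
Here $\gamma_j=O(m^{k-1})$ for $j<k$, which proves part 2).
\end{proof}

\section{$r$-flag complexes and hypergraphs}

Throughout the paper $r\geq2$ and $k\geq2$. Every vertex of a complex is assumed to be a face.

\begin{defn}
A \emph{missing face} of a simplicial complex is a minimal set of vertices that is not a face. The complex is \emph{$r$-flag} if all its missing faces have at most $r$ elements. It is an \emph{$(r,k)$-complex} if, in addition, all its faces have at most $k$ elements.
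\end{defn}

A polytope $P$ is $r$-flag exactly when $K_P$ is. Induced subcomplexes and disjoint unions of $r$-flag complexes are $r$-flag.

A \emph{blow-up} of a complex $L$ is obtained by replacing each vertex by a class of vertices. Its faces are the sets that meet every class at most once and project to a face of $L$. Its missing faces are the pairs inside a class and the lifts of missing faces of $L$. So blow-ups preserve both $r$-flag complexes and $(r,k)$-complexes.

\begin{defn}
For a complex $L$ on $s$ vertices put $d_j(L)=j!\,c_j(L)/s^j$ and $d(L)=(d_2(L),\ldots,d_k(L))$. The set $\D(r,k)$ is the closure of the set of vectors $d(L)$ of all $(r,k)$-complexes. For $2\leq j\leq k$, the maximum of $d_j$ on $\D(r,k)$ is denoted by $\pi_j(r,k)$.
\end{defn}

A blow-up with classes of equal size has the same vector $d$. Let $\ex_j(s;r,k)$ be the largest number of $j$-cliques in an $r$-uniform hypergraph with $s$ vertices and no $(k+1)$-clique.

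\begin{prop}\label{turan}
If $j<r$, then $\pi_j(r,k)=1$. If $r\leq j\leq k$, then
\begin{equation*}
\pi_j(r,k)=\lim_{s\to\infty}\ex_j(s;r,k)\Big/\binom sj .
\end{equation*}
In particular, $\pi_r(r,k)$ is the Tur\'an density of the complete $r$-uniform hypergraph on $k+1$ vertices.
\end{prop}
\begin{proof}
For $j<r$ take all subsets with at most $j$ elements of a large set.

Let $j\geq r$. The cliques of an $r$-uniform hypergraph, together with all sets of size less than $r$, form an $r$-flag complex. Conversely, in an $r$-flag complex a set of size at least $r$ is a face if and only if all its $r$-subsets are faces. So the maximum of $d_j$ over $(r,k)$-complexes on $s$ vertices is $j!\ex_j(s;r,k)/s^j$. The limit in the statement exists because the ratio is nonincreasing in $s$, by averaging over vertex deletions. Blow-ups show that the limit equals the supremum of these maxima.
\end{proof}

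\begin{ex*}
Let $T_l$ be the simplex on $l$ vertices. Then $d_j(T_l)=l(l-1)\cdots(l-j+1)/l^j$, and Zykov's theorem \cite{Zy} says that $\pi_j(2,k)=d_j(T_k)$.

Take three equal classes $A_i$, $i\in\mathbb{Z}/3$. Take all triples that meet the three classes, and all triples with two vertices in $A_i$ and one in $A_{i+1}$. This hypergraph has no $4$-clique, so $\pi_3(3,3)\geq5/9$. \emph{Tur\'an's tetrahedron conjecture}, in its density form, states that $\pi_3(3,3)=5/9$ (see \cite{K}).
\end{ex*}

\begin{prop}\label{interior}
The set $\D(r,k)$ is the closure of its interior.
\end{prop}
\begin{proof}
Let $x\in\D(r,k)$ and $0<\varepsilon<1$. Let $t_2,\ldots,t_k$ be positive numbers with sum less than $\varepsilon$. Take the disjoint union of blow-ups of a complex approximating $x$, of $T_2,\ldots,T_k$ and of a point, in the proportions $1-\varepsilon,t_2,\ldots,t_k,\varepsilon-\sum t_l$. It shows that $\D(r,k)$ contains the point with coordinates
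\begin{equation*}
(1-\varepsilon)^jx_j+\sum_{l=j}^k t_l^j\,d_j(T_l),\qquad j=2,\ldots,k.
\end{equation*}
The Jacobian matrix with respect to $(t_2,\ldots,t_k)$ is triangular with nonzero diagonal. So these points are interior, and they tend to $x$ as $\varepsilon\to0$.
\end{proof}

\section{Technique}

\subsection{Sampling}
The next lemma is a version of the supersaturation argument of Erd\H os and Simonovits \cite{ES}.

\begin{lem}\label{sample}
Let $K$ be an $r$-flag complex and $s\geq1$. There is an $(r,k)$-complex $L$ on $s$ vertices such that
\begin{equation*}
|d_j(L)-d_j(K)|\leq C\bigl(s^{-1/2}+s^kd_{k+1}(K)\bigr),\qquad j=2,\ldots,k,
\end{equation*}
where $C$ depends only on $k$. If the graph of $K$ has a proper $q$-coloring, then so does the graph of $L$.
\end{lem}
\begin{proof}
Choose vertices $v_1,\ldots,v_s$ of $K$ independently and uniformly. Let $L'$ consist of the sets $\sigma\subseteq\{1,\ldots,s\}$ for which the vertices $v_a$, $a\in\sigma$, are distinct and form a face of $K$. This is a blow-up of an induced subcomplex of $K$. So it is $r$-flag and inherits any proper coloring.

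A fixed $j$-set is a face of $L'$ with probability $d_j(K)$, and these events are independent for disjoint sets. Hence the mean of $d_j(L')$ differs from $d_j(K)$ by at most $j^2/s$, and its variance is at most $j^2/s$. The expected number of $(k+1)$-element faces of $L'$ is at most $s^{k+1}d_{k+1}(K)$.

Choose a vertex in each such face and make it isolated. The resulting complex $L$ is the disjoint union of an induced subcomplex of $L'$ and some points, so it is an $(r,k)$-complex. Isolating one vertex changes $d_j$ by at most $j/s$. Therefore the expectation of $\sum_j|d_j(L)-d_j(K)|$ satisfies the required bound, and so does some outcome.
\end{proof}

\subsection{Shavings}
A simplex $\sigma\in K_P$ with $|\sigma|\geq2$ corresponds to a face of $P$ of codimension $|\sigma|$, whose nerve is the link $\lk\sigma$. Shaving this face by a hyperplane gives a simple polytope whose nerve is the stellar subdivision of $K_P$ at $\sigma$. It has one new vertex $w$, and its faces are
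\begin{equation}\label{stellar}
\rho\quad(\rho\in K_P,\ \rho\not\supseteq\sigma)\qquad\text{and}\qquad\rho\cup\{w\}\quad(\rho\cup\sigma\in K_P,\ \rho\not\supseteq\sigma).
\end{equation}
If $P$ is Delzant, we take the normal of the new facet to be the sum of the primitive normals of the facets in $\sigma$. Then the result is again Delzant (see \cite{BP}).

For an edge $e$ we call this operation \emph{subdividing $e$}. It changes the $\gamma$-polynomial by the rule (see \cite{G} and \cite{V,BV})
\begin{equation}\label{edge}
\gamma\ \longmapsto\ \gamma+\tau\gamma(\lk e).
\end{equation}

\begin{lem}\label{keep}
Subdividing an edge of an $r$-flag complex gives an $r$-flag complex.
\end{lem}
\begin{proof}
Let $K'$ be obtained from $K$ by subdividing $e$, with new vertex $w$, and let $\rho\notin K'$. We look for a non-face of $K'$ inside $\rho$ with at most $r$ elements.

If $\rho\supseteq e$, take $e$. Otherwise, if $w\notin\rho$, then $\rho$ contains a missing face of $K$, and we take it. In the remaining case $(\rho\setminus\{w\})\cup e$ contains a missing face $\mu$ of $K$. Take $\mu$ if $\mu\cap e=\emptyset$, and take $(\mu\setminus e)\cup\{w\}$ otherwise.
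\end{proof}

By \emph{inserting $N$ vertices on $e$} we mean turning $e$ into a path with $N$ inner vertices by $N$ successive subdivisions. Every edge of this path has the link that $e$ had.

\begin{prop}\label{formula}
Let $e_1,\ldots,e_j$ be pairwise disjoint edges of $K_P$ whose union is a face. Put $e_S=\bigcup_{a\in S}e_a$. If $P'$ is obtained by inserting $N_a$ vertices on $e_a$ for each $a$, then
\begin{equation*}
\gamma(P')=\sum_{S\subseteq\{1,\ldots,j\}}\tau^{|S|}\,\gamma(\lk e_S)\prod_{a\in S}N_a .
\end{equation*}
\end{prop}
\begin{proof}
We use induction on $j$. After the insertions on $e_1,\ldots,e_{j-1}$, the link of $e_j$ is its original link with the same insertions. By \eqref{edge}, the insertion on $e_j$ adds $N_j\tau$ times the $\gamma$-polynomial of this link. The inductive assumption, applied to $K_P$ and to $\lk e_j$, gives the terms with $j\notin S$ and with $j\in S$ respectively.
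\end{proof}

\section{Inductive constructions}

\subsection{Polytopes with prescribed densities}

\begin{cons}\label{main}
Let $L$ be an $(r,k)$-complex on $\{1,\ldots,s\}$. Let $Q$ be a simple polytope whose nerve has pairwise disjoint edges $e_1,\ldots,e_s$ such that $e_\sigma=\bigcup_{a\in\sigma}e_a\in K_Q$ for every $\sigma\in L$. Let $E\subseteq K_Q$ consist of all vertices of $K_Q$ and all subsets of the simplices $e_\sigma$, $\sigma\in L$.

\emph{Step 1.} Shave the faces of $Q$ that correspond to the simplices of $K_Q\setminus E$, taking larger simplices first. Denote the result by $Q_1$ and the number of its facets by $m_1$.

\emph{Step 2.} Given $m\geq m_1$, put $N=[(m-m_1)/s]$. Insert $N$ or $N+1$ vertices on each $e_a$ so that the resulting polytope $P$ has exactly $m$ facets.
\end{cons}

The polytope $Q$ is not assumed to be $r$-flag.

\begin{lem}\label{density}
The polytope $P$ is $r$-flag, and it is Delzant if $Q$ is. For every $j\geq2$ we have
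\begin{equation*}
|d_j(K_P)-d_j(L)|\leq C_j\,m_1/m,
\end{equation*}
where $C_j$ depends only on $j$.
\end{lem}
\begin{proof}
A subset of $e_1\cup\ldots\cup e_s$ belongs to $E$ exactly when the set of indices $a$ such that it meets $e_a$ belongs to $L$. The other vertices of $E$ are isolated. So $E$ is $r$-flag.

Let $w_\sigma$ be the vertex created at $\sigma$ in Step 1. Suppose that the simplices of a set $W$ have already been treated; such a set is closed upwards. Then the faces of the current nerve are
\begin{equation*}
\rho\cup\{w_{\sigma_1},\ldots,w_{\sigma_p}\},\qquad\rho\in K_Q\setminus W,\quad\sigma_i\in W,\quad\rho\subset\sigma_1\subset\ldots\subset\sigma_p,\quad p\geq0.
\end{equation*}
This follows from \eqref{stellar} by induction: the next simplex $\sigma$ is maximal outside $W$, so only the faces with $\rho=\sigma$ are affected.

At the end of Step 1 the first condition reads $\rho\in E$, and the inclusions can be checked on pairs of vertices. So every missing face of $K_{Q_1}$ is a pair or a missing face of $E$. Thus $Q_1$ is $r$-flag, and by Lemma \ref{keep} so is $P$. The Delzant property is preserved by every shaving.

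The same description shows that $e_\sigma\in K_{Q_1}$ if and only if $\sigma\in L$. Mark $N$ of the vertices inserted on each $e_a$. By \eqref{stellar}, a set with one marked vertex on $e_a$ for each $a\in\sigma$ is a face of $K_P$ if and only if $\sigma\in L$. This gives $N^jc_j(L)$ faces of size $j$.

Every other face contains one of at most $m_1+s\leq2m_1$ unmarked vertices, or one of at most $m$ pairs of consecutive marked vertices. Hence
\begin{equation*}
0\leq c_j(K_P)-N^jc_j(L)\leq3m_1m^{j-1}.
\end{equation*}
It remains to note that $j!\,N^jc_j(L)/m^j=d_j(L)(sN/m)^j$ and $m-2m_1\leq sN\leq m$.
\end{proof}

We apply the construction to two choices of $Q$.

\begin{lem}\label{cyclic}
Let $n\geq4$ and $k=[n/2]$. For all sufficiently large $m$ and every $y\in\D(r,k)$ there is an $r$-flag simple $n$-polytope $P$ with $m$ facets such that $d(K_P)=y+O(m^{-1/(2k+1)})$.
\end{lem}
\begin{proof}
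Put $s=\lceil m^{2/(2k+1)}\rceil$. Take an $(r,k)$-complex whose vector $d$ is within $1/m$ of $y$. By Lemma \ref{sample} we can replace it by an $(r,k)$-complex $L$ on $s$ vertices with $d(L)=y+O(s^{-1/2})$.

For $n=2k$ let $Q$ be polar to the cyclic $2k$-polytope with vertices $1,\ldots,2s$, and let $e_a=\{2a-1,2a\}$. By Gale's evenness condition (see \cite{Zi}), the union of any $k$ of these pairs is a face of $K_Q$. For $n=2k+1$ let $Q$ be the product of this polytope and an interval.

In both cases $m_1=O(s^k)$ by Lemma \ref{lead}. So $m_1/m=O(m^{-1/(2k+1)})$, and Lemma \ref{density} applies.
\end{proof}

\begin{lem}\label{simplex}
For all $r$, $k$ and $\delta>0$ there is $n\geq2k+2$ with the following property. For all sufficiently large $m$ and every $y\in\D(r,k)$ there is an $r$-flag Delzant $n$-polytope $P$ with $m$ facets such that $|d_j(K_P)-y_j|\leq\delta$ for $j=2,\ldots,k$ and $c_{k+1}(K_P)=O(m^k)$.
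\end{lem}
\begin{proof}
By Lemma \ref{sample} there is $s>k$ such that every $y$ is within $\delta/2$ of $d(L)$ for some $(r,k)$-complex $L$ on $s$ vertices. Put $n=2s$ and let $Q$ be the standard $n$-simplex, any $2s$ of whose facets intersect. Then $m_1\leq2^{n+1}$. Both assertions follow from Lemma \ref{density}, since $d_{k+1}(L)=0$.
\end{proof}

\subsection{Correction of one entry of the $\gamma$-vector}
Let $O_p$ be the nerve of the cube $I^p$, that is, the join of $p$ pairs of points. Taking the join with $O_p$ does not change the $\gamma$-polynomial. We call a vertex of $K_P$ \emph{cubical} if its link is $O_{n-1}$.

\begin{lem}\label{cube}
In the nerve of any simple $n$-polytope, a cubical vertex can be created by $n-1$ edge subdivisions.
\end{lem}
\begin{proof}
Take a face $\{v_1,\ldots,v_n\}$ and put $w_1=v_1$. For $l=2,\ldots,n$ subdivide the edge $\{w_{l-1},v_l\}$ and call the new vertex $w_l$. By induction, when $w_l$ is created its link is the join of $O_{l-1}$ and the original link of $\{v_1,\ldots,v_l\}$. So $w_n$ is cubical.
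\end{proof}

\begin{cons}\label{gadget}
Let $w$ be a cubical vertex of $K_P$, let $1\leq j\leq n/2$, and let $N_1,\ldots,N_j\geq0$.

\emph{Step 1.} Insert two vertices on an edge at $w$. Let $u$ be the one that is not adjacent to $w$. Both $w$ and $u$ are now cubical. Write the star of $u$ as $B*O_{n-2j}$, where $B=u*O_{2j-1}$.

\emph{Step 2.} Take a maximal face $\{u,x_1,\ldots,x_{2j-1}\}$ of $B$ and subdivide the edges $\{u,x_l\}$ in turn. The new vertices and $u$ form a face with $2j$ elements. Split it into edges $e_1,\ldots,e_j$.

\emph{Step 3.} Insert $N_a$ vertices on $e_a$ for $a=1,\ldots,j$.
\end{cons}

\begin{lem}\label{correct}
For each $j\geq1$ there are constants $X_0$ and $C$, independent of $n$, with the following property. Let $P$ be a simple $n$-polytope, $n\geq2j$, whose nerve has a cubical vertex, and let $X\geq X_0$ be an integer. Then there is a sequence of edge subdivisions that
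\begin{enumerate}
\item[1)] increases $\gamma_j$ by exactly $X$;
\item[2)] does not change $\gamma_l$ for $l>j$;
\item[3)] changes $\gamma_l$ by at most $CX^{l/j}$ for $1\leq l<j$;
\item[4)] leaves a cubical vertex.
\end{enumerate}
\end{lem}
\begin{proof}
Consider one application of Construction \ref{gadget}. Step 1 adds $2\tau$ to $\gamma$. Each edge subdivided in Steps 2 and 3 lies in the current subdivision of the ball $B$ and has an endpoint in its interior. This endpoint is not adjacent to $w$, so $w$ stays cubical and the construction can be repeated.

A face of the subdivided ball with $2p$ vertices, one of them interior, has link $\Lambda*O_{n-2j}$, where $\Lambda$ is its link in the ball. The $\gamma$-polynomial of this link is $\gamma(\Lambda)$. It has degree at most $j-p$ and depends neither on $P$ nor on $n$.

By \eqref{edge} and Proposition \ref{formula}, the construction therefore adds to $\gamma(P)$ a polynomial of degree at most $j$ that depends only on $j$ and $N_1,\ldots,N_j$. Its coefficient of $\tau^l$ is a multi-affine integer polynomial of degree at most $l$ in the $N_a$. Its coefficient of $\tau^j$ has the form
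\begin{equation*}
F(N_1,\ldots,N_j)=N_1\cdots N_j+\text{terms of lower degree}.
\end{equation*}

Choose $N_0$ so that $F>0$ whenever all $N_a\geq N_0$. The values of $F$ on $\{N_0,N_0+1\}^j$ have alternating sum $\pm1$, so their greatest common divisor is $1$. Hence there is $X_0$ such that every integer $X\geq X_0$ is a sum of these values.

Put $Y=X-X_0$. As long as $Y$ exceeds a suitable constant, apply the construction with all $N_a$ equal to the largest $N$ such that $F(N,\ldots,N)\leq Y$, and subtract this value from $Y$. Here $N=O(Y^{1/j})$, with constants depending only on $j$. The new value of $Y$ is nonnegative and is $O(Y^{1-1/j})$, hence at most half of the old one. So the total change of $\gamma_l$ is bounded by a geometric series with sum $O(X^{l/j})$.

The amount that remains to be added to $\gamma_j$ is bounded and is at least $X_0$. A bounded number of further applications, with $N_a\in\{N_0,N_0+1\}$, adds it exactly.
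\end{proof}

\section{Bounds of face polynomials}

We first state the two characterizations.

\begin{thm}\label{gthm}
Let $r\geq2$, $n\geq4$ and $k=[n/2]$.
\begin{enumerate}
\item[1)] For every $r$-flag simple $n$-polytope with $m$ facets, the distance from $(j!\,h_j/m^j)_{j=2}^k$ to $\D(r,k)$ is $O(m^{-1/(2k+1)})$.
\item[2)] Let $U$ be a compact subset of the interior of $\D(r,k)$, and let $m$ be sufficiently large. Then every symmetric integer vector $(1,m-n,h_2,\ldots,h_n)$ with $(j!\,h_j/m^j)_{j=2}^k\in U$ is the $h$-vector of an $r$-flag simple $n$-polytope.
\end{enumerate}
\end{thm}

Call a Hamiltonian toric manifold \emph{$r$-flag} if its moment polytope $P$ is $r$-flag. Its even Betti numbers are $b_{2j}=h_j(P)$.

\begin{thm}\label{toric}
Let $r\geq2$ and $k\geq2$.
\begin{enumerate}
\item[1)] Consider a sequence of $r$-flag Hamiltonian toric manifolds of the same dimension with $b_2\to\infty$ and $b_{2k+2}=o(b_2^{k+1})$. Then all limit points of $(j!\,b_{2j}/b_2^j)_{j=2}^k$ lie in $\D(r,k)$.
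\item[2)] For every compact subset $U$ of the interior of $\D(r,k)$ there is $n$ with the following property. Any integers $b_2,b_4,\ldots,b_{2k}$ with $b_2$ sufficiently large and $(j!\,b_{2j}/b_2^j)_{j=2}^k\in U$ are Betti numbers of an $r$-flag Hamiltonian toric manifold of dimension $2n$ with $b_{2k+2}=O(b_2^k)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of parts 1) of Theorems \ref{gthm} and \ref{toric}]
By Lemma \ref{lead}, the normalized vectors differ from $d(K_P)$ by $O(1/m)$. In Theorem \ref{gthm} the same lemma gives $d_{k+1}(K_P)=O(1/m)$, and we apply Lemma \ref{sample} with $s=\lceil m^{2/(2k+1)}\rceil$. In Theorem \ref{toric} we have $d_{k+1}(K_P)\to0$, and we apply Lemma \ref{sample} with an arbitrarily large fixed $s$.
\end{proof}

\begin{proof}[Proof of parts 2) of Theorems \ref{gthm} and \ref{toric}]
Let $C$ be the largest of the constants $C$ of Lemma \ref{correct} for $j\leq k$. Choose positive numbers $\varepsilon_1,\ldots,\varepsilon_k$, in this order, so small that
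\begin{equation}\label{eps}
C(2\varepsilon_j)^{l/j}\leq\frac{\varepsilon_l}{4k}\qquad\text{for }1\leq l<j\leq k,
\end{equation}
and that for every $x\in U$ the point $y$ with coordinates
\begin{equation*}
y_j=\frac{x_j-j!\,\varepsilon_j}{(1-\varepsilon_1)^j},\qquad j=2,\ldots,k,
\end{equation*}
lies in $\D(r,k)$. Put $\delta=\frac18\min\varepsilon_j$. These choices do not involve $n$. For Theorem \ref{toric} we now take $n$ from Lemma \ref{simplex} and put $m=b_2+n$.

Let $x\in U$ be the normalized vector of the prescribed numbers $h_1,\ldots,h_k$. Prescribing these numbers is the same as prescribing integers $\gamma_1^*,\ldots,\gamma_k^*$, where
\begin{equation*}
\gamma_1^*=m-2n,\qquad\gamma_j^*=x_jm^j/j!+O(m^{j-1})\quad(j\geq2).
\end{equation*}

By Lemma \ref{cyclic}, or by Lemma \ref{simplex} in the Delzant case, there is an $r$-flag polytope with $[(1-\varepsilon_1)m]$ facets whose densities are within $\delta$ of $y$. Create a cubical vertex by Lemma \ref{cube}. This changes each $c_j$ by $O(m^{j-1})$. By Lemma \ref{lead}, for large $m$ the resulting polytope $P_0$ satisfies
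\begin{equation*}
|\gamma_j^*-\gamma_j(P_0)-\varepsilon_jm^j|\leq\tfrac14\varepsilon_jm^j,\qquad j=1,\ldots,k.
\end{equation*}

Now apply Lemma \ref{correct} for $j=k,k-1,\ldots,1$, each time with $X$ equal to $\gamma_j^*$ minus the current value of $\gamma_j$. We claim that $\frac12\varepsilon_jm^j\leq X\leq2\varepsilon_jm^j$. Indeed, if this held at the earlier steps, then by \eqref{eps} those steps changed $\gamma_j$ by at most $\frac14\varepsilon_jm^j$ in total. In particular $X\geq X_0$, so the lemma applies.

No step disturbs an entry that has already been corrected, so in the end $\gamma_j=\gamma_j^*$ for all $j\leq k$. The final polytope is $r$-flag by Lemma \ref{keep}. This proves Theorem \ref{gthm}.

In the second case the final polytope is Delzant. Its entry $\gamma_{k+1}$ equals $\gamma_{k+1}(P_0)=O(m^k)$, and so $h_{k+1}=O(m^k)$ by Lemma \ref{lead}.
\end{proof}

\begin{rem}
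The proof of part 1) of Theorem \ref{gthm} uses only the Dehn--Sommerville equations. So it holds for $r$-flag homology spheres over any field, and so do the upper bounds in the next theorem.
\end{rem}

Combining part 1) of Theorem \ref{gthm} with Lemmas \ref{lead} and \ref{cyclic}, we get the upper bound theorem.

\begin{thm}\label{ubt}
Let $n\geq4$ and $k=[n/2]$. For every $r$-flag simple $n$-polytope with $m$ facets we have
\begin{enumerate}
\item[1)] $\gamma_j,\ g_j,\ h_j,\ f_{n-j}\leq\bigl(\pi_j(r,k)+O(m^{-1/(2k+1)})\bigr)m^j/j!$ for $2\leq j\leq k$;
\item[2)] $f_{n-j}\leq\bigl(a_j\pi_k(r,k)+O(m^{-1/(2k+1)})\bigr)m^k/k!$ for $k\leq j\leq n$.
\end{enumerate}
For every large $m$, each of these bounds is attained up to an error of the same order.
\end{thm}

\begin{thm}\label{tetra}
The following statements are equivalent:
\begin{enumerate}
\item[1)] Tur\'an's tetrahedron conjecture holds;
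\item[2)] $3$-flag simple $6$-polytopes with $m$ facets have at most $(\frac5{54}+o(1))m^3$ vertices;
\item[3)] every sequence of $3$-flag Hamiltonian toric manifolds of the same dimension with $b_2\to\infty$ and $b_8=o(b_2^4)$ satisfies $b_6\leq(\frac5{54}+o(1))b_2^3$.
\end{enumerate}
\end{thm}

\begin{thm}\label{strict}
Let $2\leq j\leq k=[n/2]$. Let $\lambda$ be the upper limit of $j!\,h_j/m^j$ over $r$-flag Delzant $n$-polytopes with $m\to\infty$ facets. Then $\lambda=\pi_j(r,k)$ if $r=2$, and $\lambda<\pi_j(r,k)$ if $r\geq3$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{tetra}]
The best constant in 2) is $\pi_3(3,3)/6$ by Theorem \ref{ubt}, since $a_6=1$. The best constant in 3) is the same, by Theorem \ref{toric} and Proposition \ref{interior}. Finally, $\pi_3(3,3)\geq5/9$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strict}]
For $r=2$ take the product of $k$ Delzant polygons with equal numbers of sides, multiplied by an interval if $n$ is odd. These polytopes approach Zykov's value $d_j(T_k)$.

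Let $r\geq3$. The primitive normals of two intersecting facets belong to a lattice basis, so they differ modulo $2$. Hence the graph of $K_P$ has a proper coloring with $q=2^n-1$ colors. By Lemmas \ref{lead} and \ref{sample}, $\lambda$ is at most the supremum of $d_j(L)$ over $q$-colorable $(r,k)$-complexes $L$.

We bound this supremum by the usual Lagrangian argument (see \cite{FR}). The number $d_j(L)$ is at most the maximum of
\begin{equation*}
F_L(x)=j!\sum_{\sigma\in L,\ |\sigma|=j}\ \prod_{a\in\sigma}x_a\qquad\text{over }x_a\geq0,\quad\sum_a x_a=1.
\end{equation*}
If $a$ and $b$ are not adjacent, then $F_L$ is affine under a transfer of weight between them. So a maximum point with minimal support is supported on pairwise adjacent vertices, and there are at most $q$ of these. There are finitely many complexes on at most $q$ vertices. Hence $\lambda\leq F_L(x)$ for a single $(r,k)$-complex $L$ and a single vector $x$ with positive entries.

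Take the blow-up of $L$ with classes $A_a$ of sizes $[x_aN]$. Split $A_1$ into $j$ almost equal parts, and add as faces all subsets of $A_1$ that meet each part at most once. We check that the result is an $(r,k)$-complex. Its faces have at most $k$ elements. A non-face with at most one vertex in $A_1$ contains a missing face of the blow-up, which is still a non-face. A non-face inside $A_1$ contains a non-edge. Any other non-face contains two vertices of $A_1$ and one vertex outside $A_1$, and this triple is a non-face with $3\leq r$ elements.

Letting $N\to\infty$ we obtain $\pi_j(r,k)\geq F_L(x)+j!\,(x_1/j)^j>\lambda$.
\end{proof}

Known estimates of Tur\'an densities make these bounds explicit. Let $V_r(n,m)$ be the largest number of vertices of an $r$-flag simple $n$-polytope with $m$ facets. Razborov's bound $\pi_3(3,3)<0.562$ (see \cite{R,K}) gives, for large $m$,
\begin{gather*}
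V_2(6,m)\sim\frac{m^3}{27},\qquad 0.0925\,m^3<V_3(6,m)<0.0937\,m^3,\qquad V_r(6,m)\sim\frac{m^3}6\quad(r\geq4).
\end{gather*}
By McMullen's theorem, a simple $6$-polytope that is a nontrivial product has at most $(\frac4{54}+o(1))m^3$ vertices. So no product is extremal among $3$-flag $6$-polytopes with many facets.

In high dimensions, the estimates $1-O(1/k)\leq\pi_k(k,k)\leq1-1/k$ of Pikhurko \cite{P} and de Caen \cite{dC} give
\begin{equation*}
\lim_{m\to\infty}\frac{V_k(2k,m)}{m^k/k!}=1-\Theta(1/k),\qquad k\to\infty .
\end{equation*}
Thus forbidding all missing faces with more than $k$ elements lowers McMullen's bound in dimension $2k$ by a fraction of order exactly $1/k$.

\begin{thebibliography}{NZ2}\small
\bibitem[AH]{AH} M.~Adamaszek, J.~Hladk\'y, \emph{Upper bound theorem for odd-dimensional flag triangulations of manifolds}, Mathematika 62 (2016).
\bibitem[A]{A} N.~Aisbett, \emph{Gamma-vectors of edge subdivisions of the boundary of the cross polytope}, arXiv:1209.1789.
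\bibitem[BL]{BL} L.~Billera, C.~Lee, \emph{A proof of the sufficiency of McMullen's conditions for $f$-vectors of simplicial convex polytopes}, J. Combin. Theory Ser. A 31 (1981).
\bibitem[BP]{BP} V.~Buchstaber, T.~Panov, \emph{Toric Topology}, Amer. Math. Soc., 2015.
\bibitem[BV]{BV} V.~Buchstaber, V.~Volodin, \emph{Upper and lower bound theorems for graph-associahedra}, arXiv preprint, 2010.
\bibitem[dC]{dC} D.~de Caen, \emph{Extension of a theorem of Moon and Moser on complete subgraphs}, Ars Combin. 16 (1983).
\bibitem[C]{C} S.~Choi, \emph{Singer vanishing and Gal's conjecture}, arXiv:2612.19833.
\bibitem[ES]{ES} P.~Erd\H os, M.~Simonovits, \emph{Supersaturated graphs and hypergraphs}, Combinatorica 3 (1983).
\bibitem[FR]{FR} P.~Frankl, V.~R\"odl, \emph{Hypergraphs do not jump}, Combinatorica 4 (1984).
\bibitem[G]{G} \'S.~Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005).
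\bibitem[K]{K} P.~Keevash, \emph{Hypergraph Tur\'an problems}, Surveys in Combinatorics 2011, Cambridge Univ. Press.
\bibitem[LN]{LN} F.~Lutz, E.~Nevo, \emph{Stellar theory for flag complexes}, Math. Scand. 118 (2016).
\bibitem[Mc]{Mc} P.~McMullen, \emph{The maximum numbers of faces of a convex polytope}, Mathematika 17 (1970).
\bibitem[N]{N} E.~Nevo, \emph{Remarks on missing faces and generalized lower bounds on face numbers}, arXiv:0810.5487.
\bibitem[NP]{NP} E.~Nevo, T.~K.~Petersen, \emph{On $\gamma$-vectors satisfying the Kruskal--Katona inequalities}, Discrete Comput. Geom. 45 (2011).
\bibitem[NZ1]{NZ1} I.~Novik, H.~Zheng, \emph{Missing faces of neighborly and nearly neighborly polytopes and spheres}, arXiv:2505.20699.
\bibitem[NZ2]{NZ2} I.~Novik, H.~Zheng, \emph{Lower bounds on the $g$-numbers of spheres without large missing faces}, arXiv:2604.16905.
\bibitem[P]{P} O.~Pikhurko, \emph{Constructions of Tur\'an systems that are tight up to a multiplicative constant}, Adv. Math. (2025).
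\bibitem[R]{R} A.~Razborov, \emph{On 3-hypergraphs with forbidden 4-vertex configurations}, SIAM J. Discrete Math. 24 (2010).
\bibitem[St]{St} R.~Stanley, \emph{The number of faces of a simplicial convex polytope}, Adv. Math. 35 (1980).
\bibitem[V]{V} V.~Volodin, \emph{Cubical realizations of flag nestohedra and Gal's conjecture}, arXiv:0912.5478.
\bibitem[Zh]{Zh} H.~Zheng, \emph{The flag upper bound theorem for 3- and 5-manifolds}, Israel J. Math. 222 (2017).
\bibitem[Zi]{Zi} G.~Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.
\bibitem[Zy]{Zy} A.~Zykov, \emph{On some properties of linear complexes}, Mat. Sbornik 24 (1949).
\end{thebibliography}

\end{document}
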